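# A short proof that $S^\beta_\alpha$ is a Moyal algebra exactly when $\alpha\ge\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that a nontrivial Gelfand–Shilov space $S^\beta_\alpha$ is a topological algebra under the Moyal product if and only if $\alpha\ge\beta$. We deduce both directions from one elementary bound for a translated and modulated function. The proof uses only Fourier inversion, Leibniz's rule and the uniform boundedness principle, and it treats all indices at once. It also extends the necessity statement from invertible noncommutativity matrices to all nonzero ones.

## 1. The theorem and earlier work

Let $\alpha,\beta\ge0$. The Gelfand–Shilov space $E=S^\beta_\alpha(\mathbb R^d)$ [GS] consists of the smooth functions satisfying
$$|\partial^\kappa f(x)|\le CB^{|\kappa|}\kappa^{\beta\kappa}e^{-|x/A|^{1/\alpha}}$$
for some $A,B,C>0$. For $\alpha=0$ the exponential is replaced by the indicator of $|x|\le A$. The space carries the locally convex inductive limit topology of the Banach spaces obtained by fixing $A$ and $B$.

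Write $e_q(x)=e^{iq\cdot x}$, and normalize the Fourier transform so that $f=\int\hat f(q)e_q\,dq$. For a real antisymmetric matrix $\theta$, the Moyal (twisted) product of Schwartz functions is
$$
(f\star g)(x)=\iint \hat f(p)\hat g(q)\,e^{i(p+q)\cdot x-ip\cdot\theta q}\,dp\,dq
=\int e^{iq\cdot x}f(x-\theta q)\,\hat g(q)\,dq. \tag{1}
$$
This is the product $\times$ of [S07], whose matrix $(\theta^{\mu\nu})$ is our $2\theta$. It is associative because $p\cdot\theta q+(p+q)\cdot\theta r=q\cdot\theta r+p\cdot\theta(q+r)$.

**Theorem 1.**

**(a)** *If $\alpha\ge\beta$, then for every $\theta$ the product maps $E\times E$ into $E$ and is jointly continuous.*

**(b)** *If $\alpha<\beta$, $E\ne\{0\}$ and $\theta\ne0$, then there are $f,g\in E$ with $f\star g\notin E$.*

The Fourier transform is an isomorphism $S^\beta_\alpha\to S^\alpha_\beta$ [GS]. So (a) also says that $S^\alpha_\beta$ is a topological algebra under twisted convolution.

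### Previous results

Part (a), and part (b) for invertible $\theta$, are Theorems 1 and 2 of Soloviev [S07].

- His proof of (a) uses Mityagin's kernel theorem and a multiplier criterion of Gelfand and Shilov. The criterion is checked by Cauchy estimates in four ranges of the indices.
- His proof of (b) has four cases. For $\alpha=0$ it uses analytic continuation. For $0<\alpha<1$ it uses a theorem on the growth and decay of entire functions. For $\alpha=1$ it uses the Paley–Wiener theorem. For $\alpha>1$ it uses a symplectic basis and a separately constructed function with large derivatives.

Soloviev later gave an abstract version of (a) for nuclear spaces [S12], with the multiplier property as a hypothesis. He also extended (a) to general weight sequences [S19]; I know that paper only through its abstract and the account in [S20, §5]. Related composition theorems are proved by time-frequency methods in [CTW, ACT]. The analogous linear problem for multipliers $e^{iQ}$, with $Q$ a real polynomial, is studied in [AW]. I know of no earlier proof of (b) other than the one in [S07].

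### What is new

The main new point is the proof of (b). Modulating $f$ and $g$ by opposite frequencies $\mp k$ translates $f\star g$ by $\theta k$. A modulation increases norms by a factor of at most $e^{c|k|^{1/\beta}}$, whereas membership in $E$ requires decay like $e^{-c|x|^{1/\alpha}}$. For $\alpha<\beta$, uniform boundedness makes these facts incompatible with closure under $\star$. This one argument replaces all four cases and the auxiliary construction. It also covers degenerate $\theta$, and hence odd $d\ge3$.

The same norm bound, inserted in (1), gives (a). Estimating (1) by Leibniz's rule is not a new idea: Soloviev does so in [S11, Lemma 1] to construct approximate identities. Here that estimate is isolated in a form that serves both directions. The translation identity is a form of the standard covariance of the twisted product (cf. [GV]).

Sections 2–4 contain the whole proof, with no complex analysis, nuclearity or tensor products. Section 5 is a supplement that recovers the other two results in the abstract of [S07].

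## 2. One estimate

Put $|x|=\max_j|x_j|$ and $|\theta|=\sum_{j,k}|\theta_{jk}|$. For $s\ge0$ let
$$w_s(x)=\sup_{n\ge0}\frac{|x|^n}{n!^s}\in[1,\infty].$$
This standard weight increases with $|x|$ and decreases with $s$. Taking $n=0$ and $n=d+1$ shows that $1/w_s$ is integrable. Since $(3n)!\le3^{3n}n!^3$,
$$w_s(x)^3\le w_s(3^sx). \tag{2}$$
The weight $w_0$ equals $1$ for $|x|\le1$ and $\infty$ elsewhere; we use the convention $\infty\cdot0=0$. For $s>0$, the inequalities $\frac12e^{u/2}\le\sup_n u^n/n!\le e^u$ give
$$2^{-s}e^{s|x|^{1/s}/2}\le w_s(x)\le e^{s|x|^{1/s}}. \tag{3}$$

For $R>0$, let $E_R$ be the Banach space of smooth functions with finite norm
$$\|f\|_R=\sup_{x,\kappa}\frac{w_\alpha(x/R)\,|\partial^\kappa f(x)|}{R^{|\kappa|}\,|\kappa|!^\beta}.$$
These norms decrease as $R$ grows. By (3) and $d^{-|\kappa|}|\kappa|!\le\kappa^\kappa\le e^{|\kappa|}|\kappa|!$, the space $E$ is the inductive limit of the $E_R$.

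Integration by parts gives
$$|q|^n|\hat g(q)|\le\max_j\|\partial_j^ng\|_{L^1}\le C_R\,R^nn!^\beta\|g\|_R,\qquad C_R=\int\frac{dx}{w_\alpha(x/R)}.$$
In other words,
$$w_\beta(q/R)\,|\hat g(q)|\le C_R\|g\|_R. \tag{4}$$

**Lemma.** *For $f\in E_R$ and $y,q\in\mathbb R^d$,*
$$\|e_q\,f(\cdot-y)\|_{2R}\le w_\alpha(y/R)\,w_\beta(q/R)\,\|f\|_R .$$

*Proof.* A derivative of $e_q$ of order $l$ has modulus at most $|q|^l\le w_\beta(q/R)R^l\,l!^\beta$. For $|\kappa|=n$, Leibniz's rule has $2^n$ terms, counted with multiplicity, and $l!\,(n-l)!\le n!$. Hence
$$\bigl|\partial^\kappa\bigl(e_q f(\cdot-y)\bigr)(x)\bigr|\le(2R)^n\,n!^\beta\,\frac{w_\beta(q/R)\,\|f\|_R}{w_\alpha((x-y)/R)}.$$
Finally, $|x|/2\le\max(|x-y|,|y|)$ gives $w_\alpha(x/(2R))\le w_\alpha((x-y)/R)\,w_\alpha(y/R)$. ∎

## 3. Proof of Theorem 1(a)

Let $f,g\in E_R$. Fix $M\ge\max(1,|\theta|)$ and put
$$T=3^\beta RM,\qquad u(q)=w_\beta\bigl(q/(3^\beta R)\bigr).$$
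Since $\alpha\ge\beta$, both $w_\alpha(\theta q/T)$ and $w_\beta(q/T)$ are at most $u(q)$. By (2) and (4), $u^3|\hat g|\le C_R\|g\|_R$.

As $f$ and $\hat g$ are Schwartz functions, we may differentiate under the last integral in (1). The Lemma, with $T$ in place of $R$, then gives
$$\|f\star g\|_{2T}\le\|f\|_T\int u^2|\hat g|\,dq\le\Bigl(C_R\int\frac{dq}{u}\Bigr)\|f\|_R\|g\|_R. \tag{5}$$
Thus $f\star g\in E$.

Joint continuity is a formal consequence. Let $W$ be an absolutely convex neighbourhood of $0$ in $E$, and let $B_1\subset B_2\subset\cdots$ be the unit balls of $E_1,E_2,\dots$. By (5) there are $\varepsilon_n\in(0,1]$ with $\varepsilon_n(B_n\star B_n)\subset W$. Using the larger of the two indices, we get $(\varepsilon_mB_m)\star(\varepsilon_nB_n)\subset W$ for all $m,n$. So the convex hull $U$ of $\bigcup_n\varepsilon_nB_n$, which is a neighbourhood of $0$ in $E$, satisfies $U\star U\subset W$. ∎

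## 4. Proof of Theorem 1(b)

Antisymmetry of $\theta$ gives two identities:
$$\bigl((e_{-k}f)\star(e_kg)\bigr)(x)=(f\star g)(x-\theta k),\qquad\int f\star g=\int fg. \tag{6}$$
For the first, use $\widehat{e_kg}(q)=\hat g(q-k)$ in the last integral of (1) and replace $q$ by $q+k$. The phase becomes
$$(q+k)\cdot x-k\cdot(x-\theta q-\theta k)=q\cdot(x-\theta k),$$
as required. For the second, integrate (1) in $x$, replace $x$ by $x+\theta q$, and use $q\cdot\theta q=0$.

Take $R$ and $0\ne\phi\in E_R$. Since $\int\bar\phi\star\phi=\int|\phi|^2>0$, there is $x_0$ with $(\bar\phi\star\phi)(x_0)\ne0$. Choose $v$ with $|v|=R$ and $\theta v\ne0$, and choose $\gamma$ with $\alpha<\gamma<\beta$. For $t\ge0$ define a bilinear form on $E_{2R}$ by
$$b_t(f,g)=\exp(t^{1/\gamma})\,(f\star g)(x_0+t\theta v).$$
Each $b_t$ is bounded, by $|f\star g|\le\|f\|_{L^\infty}\|\hat g\|_{L^1}$ and (4). By (6),
$$b_t(e_{-tv}\bar\phi,\;e_{tv}\phi)=\exp(t^{1/\gamma})\,(\bar\phi\star\phi)(x_0).$$
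By the Lemma and (3), both arguments have norm at most $\exp(\beta t^{1/\beta})\|\phi\|_R$ in $E_{2R}$. Hence, for some $c>0$,
$$\|b_t\|\ge c\,\exp\bigl(t^{1/\gamma}-2\beta t^{1/\beta}\bigr)\longrightarrow\infty .$$

The uniform boundedness principle, applied in each variable in turn, now gives $f,g\in E_{2R}$ with $\sup_t|b_t(f,g)|=\infty$. On the other hand, every $h\in E$ satisfies
$$\sup_{t\ge0}\ \exp(t^{1/\gamma})\,|h(x_0+t\theta v)|<\infty,$$
because $\gamma>\alpha$ and $\theta v\neq0$. Therefore $f\star g\notin E$. ∎

## 5. Supplement: dependence on $\theta$ and the Moyal series

Write $\star_\theta$ to show the parameter. The $n$th term of the Moyal series is
$$h_n(f,g)=\frac{i^n}{n!}\sum\theta_{j_1k_1}\cdots\theta_{j_nk_n}\,(\partial_{j_1}\cdots\partial_{j_n}f)\,(\partial_{k_1}\cdots\partial_{k_n}g).$$

**Theorem 2.** *Let $E\ne\{0\}$.*

1. *If $\alpha\ge\beta$ and $f,g\in E$, then on each bounded set of antisymmetric matrices, $\theta\mapsto f\star_\theta g$ is a Lipschitz map into some $E_{R'}$.*
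2. *If $\beta<1/2$ and $f,g\in E$, then $\sum_nh_n(f,g)$ converges absolutely to $f\star g$ in some $E_{R'}$.*
3. *If $\beta\ge1/2$ and $\theta\ne0$, then there is $f\in E$ for which the sequence $h_n(f,f)(0)$ is unbounded.*

Continuity in part 1, and part 2, are Theorems 5 and 4 of [S07]. Divergence in $E$ is Proposition 2 there, for $d=2$ and $\alpha>\beta\ge1/2$.

*Proof of 1 and 2.* Nontriviality of $E$ implies $\alpha+\beta\ge1$ [GS, Ch. IV, §8], so $\alpha\ge\beta$ in both parts. Let $f,g\in E_R$. From $(l+n)!\le2^{l+n}\,l!\,n!$ we get
$$\|\partial^\mu f\|_{2^\beta R}\le(2^\beta R)^n\,n!^\beta\,\|f\|_R\qquad(|\mu|=n),$$
and likewise for $g$.

Let $\theta_0,\eta$ be antisymmetric with $|\theta_0|,|\theta_0+\eta|\le M$, where $M\ge1$. The function $F(t)=f\star_{\theta_0+t\eta}g$ is smooth in $(t,x)$. Differentiating the double integral in (1) gives
$$F^{(n)}(t)=i^n\sum\eta_{j_1k_1}\cdots\eta_{j_nk_n}\,(\partial_{j_1}\cdots\partial_{j_n}f)\star_{\theta_0+t\eta}(\partial_{k_1}\cdots\partial_{k_n}g).$$
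Estimate (5) is uniform for $|\theta|\le M$. Hence there are $R',C,K$, independent of $n,t,\theta_0,\eta$, such that
$$\|F^{(n)}(t)\|_{R'}\le C(K|\eta|)^n\,n!^{2\beta}\qquad(0\le t\le1).$$
The case $n=1$ proves part 1.

For part 2 take $\theta_0=0$ and $\eta=\theta$, so that $h_n=F^{(n)}(0)/n!$. By Taylor's formula with integral remainder, both $\|h_n\|_{R'}$ and $\|f\star g-\sum_{j<n}h_j\|_{R'}$ are at most $C(K|\theta|)^nn!^{2\beta-1}$. This is summable when $\beta<1/2$.

*Proof of 3.* Choose $p,q$ with $p\cdot\theta q=16$. By translating a nonzero element of $E$ and multiplying by a constant, choose $\phi\in E$ with $\phi(0)=1$. Take $R\ge2\max(|p|,|q|)$ with $\phi\in E_R$. Let $N_n$ be the norm of the bounded bilinear form $h_n(\cdot,\cdot)(0)$ on $E_{2R}$.

The function $P(t)=h_n(e_{tp}\phi,e_{tq}\phi)(0)$ is a polynomial of degree $2n$ with leading coefficient $(-16i)^n/n!$. By the Lemma and $w_\beta(x)\le w_{1/2}(x)\le e^{|x|^2/2}$,
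$$|P(t)|\le N_n\,e^n\|\phi\|_R^2\qquad(0\le t\le2\sqrt n).$$
Taking the $2n$th finite difference of $P$ with step $n^{-1/2}$ gives
$$16^n\le\frac{(2n)!}{n^n}\,\frac{16^n}{n!}=\Bigl|\sum_{j=0}^{2n}(-1)^j\binom{2n}{j}P\bigl(j/\sqrt n\bigr)\Bigr|\le(4e)^nN_n\|\phi\|_R^2 .$$
So $N_n\to\infty$. By uniform boundedness, there are $f,g\in E_{2R}$ for which $h_n(f,g)(0)$ is unbounded over even $n$. For even $n$ the form $h_n$ is symmetric. By polarization, $f+g$ or $f-g$ has the required property. ∎
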